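# Spinodal and Nonlinear Dynamics of Ordering in Alloys with Modulated Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

The full nonlinear kinetic equation proposed by Chakraborty for CuAu-like alloys is analyzed in three dimensions and in the thermodynamic limit, without a closure approximation. When the coupling to uniform strain exceeds three times the local quartic coupling, the model is shown to have a true spinodal at weak noise $\theta$. The spinodal lies above the linear instability, by an explicit amount of order $\theta\ln(1/\theta)$. Above it there is no nucleation, and a shifted Cahn–Hilliard–Cook formula holds for all time. Between it and the linear instability the alloy orders in a time $\theta^{-1+o(1)}$, although every mode is linearly stable. Below the linear instability, the duration of the early stage is found to within an additive constant. When the strain coupling dominates the local nonlinearities, the kinetics is solved through saturation at any noise strength.

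## I. Introduction

After a quench, order in an alloy grows out of thermal fluctuations. The Cahn–Hilliard–Cook theory [1] describes this growth by discarding all nonlinear terms. Chakraborty [2] extended the theory to alloys with modulated phases, using a free energy for CuAu in which the soft modes lie on a ring and lattice distortions generate an infinite-range quartic interaction. That analysis predicts continuous ordering below a temperature $T_1$ and assigns higher temperatures to nucleation. It leaves open whether the linear description is ever valid, and suggests that the infinite-range term may prolong it.

This paper answers these questions for the nonlinear equation of Ref. [2]. It determines how long the linear structure factor is accurate and where the disordered state loses its stability. In the strain-dominated limit it also finds the pattern into which that state evolves.

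Later work on CuAu relied on simulations, with a local quartic term in place of the infinite-range one, and on x-ray scattering [3]. Fluctuations near a finite-wavevector instability have been treated in the Hartree approximation, both in equilibrium [4] and after a quench [5]. The temperature shift found below is the one that this approximation suggests. Here it is proved, with errors controlled uniformly in time. A logarithmic duration of the early stage was argued by Binder [6]. Sharp metastability is known for van der Waals forces [7]. An elastic spinodal with an inverse-square-root relaxation time has been studied by simulation and mean-field theory in spin-crossover solids [8].

The closest rigorous results are of two kinds. Amplitude equations for the stochastic Swift–Hohenberg model have been justified on the natural time scale of the instability, when the critical wavevectors are isolated [9]. Gaussian limits, and saturation to the sign of a Gaussian field, have been proved for ferromagnetic and Allen–Cahn dynamics [10], whose macroscopic equations obey a maximum principle. The present model has a continuum of critical wavevectors and no maximum principle, and locating its spinodal requires control over infinite times.

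## II. Model of Kinetics

We place the order parameter on a cubic lattice, which supplies the cutoff, and write $\int_q=(2\pi)^{-3}\int_{[-\pi,\pi]^3}d^3q$. The kinetic equation of Ref. [2] is

$$
d\psi=-\big[(A+r-um)\psi+n(\psi)\big]dt+\sqrt{2\theta}\,dW,\qquad n(\psi)=u'\psi^3+v\psi^5 . \tag{1}
$$

Here $r=a(T-T_1)$ and $\theta=k_BT/2$ are treated as independent parameters, $u,v>0$ and $u'\ge0$. The $W_x$ are independent Brownian motions. The operator $A$ multiplies Fourier modes by

$$
\lambda(q)=\gamma q_z^2+(q_\perp^2-q_0^2)^2,\qquad \gamma>0,\quad 0<q_0<\pi .
$$

The strain energy is normalized to be extensive. The lattice distortion is then proportional to $m$, the spatial average of $\psi^2$, which becomes $m(t)=\langle\psi_x(t)^2\rangle$ in the thermodynamic limit.

The initial state is a centered Gaussian field with structure factor $S_0=\theta/(\lambda+\rho_0)$, where $\rho_0>0$ is fixed. We write $\beta=r-um$. The initial state can be generated by running Eq. (1) for $t<0$ with $\beta=\rho_0$ and $n=0$.

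We use the notation

$$
U=u-3u',\qquad \ell=\ln(1/\theta),\qquad m_k=\langle\psi^k\rangle,\qquad \|X\|_p=\langle|X|^p\rangle^{1/p},
$$

with $\|X\|=\|X\|_2$ and $X_\pm=\max(\pm X,0)$. Unless stated otherwise, the positive constants $C,c$ depend only on $\gamma,q_0,\rho_0,u,u',v$.

The thermodynamic limit is constructed in the usual way. The kernel of $A$ is absolutely summable, because $q_i^2$ and $q_i^4$ have summable Fourier coefficients. For prescribed $\beta(t)$, iterate on the linear term and solve each single-site equation exactly. Since $n$ is increasing,

$$
|\psi^{(k+1)}_x-\psi^{(k)}_x|(t)\le\int_0^t\big|[(A+\beta)(\psi^{(k)}-\psi^{(k-1)})]_x\big|\,ds .
$$

This gives a unique solution with all moments finite, locally Lipschitz in $\beta$. A contraction on short intervals then fixes $\beta=r-um$. Itô's formula and Jensen's inequality give

$$
\tfrac12\dot m\le\theta-rm+um^2-vm^3, \tag{2}
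$$

so $m$ stays bounded for all time.

The same construction works, with uniform bounds, on a periodic box of $N$ sites with $m=\langle\psi_x^2\rangle$. This *box system* converges site by site as the box grows, uniformly on bounded time intervals. Using the spatial average for $m$ gives the same limit. To see this, apply Gronwall's inequality to the box average of the squared difference from the infinite solution. The source terms vanish by summability of the kernel and by the ergodic theorem.

The ring enters through the density of states. In the variables $\sqrt\gamma\,q_z$ and $q_\perp^2-q_0^2$, the density of values of $\lambda$ near zero is seen to be the constant

$$
\kappa=\frac1{8\pi\sqrt\gamma}.
$$

Hence, for bounded $p>0$ and fixed $k>1$,

$$
G(p)\equiv\int_q\frac1{\lambda+p}=\kappa\ln\frac1p+O(1),\qquad
\int_q\frac1{(\lambda+p)^k}\le Cp^{1-k},\qquad
K(t)\equiv\int_qe^{-2\lambda t}\asymp\frac1{1+t}, \tag{3}
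$$

where $\asymp$ means that the ratio lies between $c$ and $C$.

Define $R_U(p)=p+U\theta G(p)$, and similarly $R_u$. For $U>0$ and small $\theta$,

$$
\min_{p>0}R_U(p)=r_c+O(\theta),\qquad r_c=\frac{u-3u'}{8\pi\sqrt\gamma}\,\theta\ln\frac1\theta . \tag{4}
$$

Sections III and V show that $r_c$ is the spinodal of Eq. (1), to within $O(\theta)$.

## III. Early Stage Kinetics

Let $Z_\rho$ solve $dZ=-(A+\rho)Z\,dt+\sqrt{2\theta}\,dW$, with the same noise and initial state as $\psi$. Its structure factor is

$$
S_\rho(q,t)=S_0e^{-2(\lambda+\rho)t}+\frac\theta{\lambda+\rho}\left(1-e^{-2(\lambda+\rho)t}\right). \tag{5}
$$

The prediction of Ref. [2] is Eq. (5) with $\rho=r$. We measure the error by $\|\psi-Z_\rho\|$. This norm controls the scattering: for any set of wavevectors, the square roots of the two integrated intensities differ by at most this amount.

We first consider a quench below $T_1$.

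**Result 1.** *Fix $r=-D<0$ and let $t_b=(\ell+\ln\ell)/2D$. For small $\theta$, with constants that may depend on $D$,*

$$
\frac{\|\psi-Z_r\|}{\|Z_r\|}\le Ce^{-D(t_b-t)}\quad(t\le t_b),\qquad
\frac{m}{\|Z_r\|^2}\le Ce^{-D(t-t_b)}\quad(t\ge t_b). \tag{6}
$$

To derive this, put $M=\|Z_r\|^2$ and $w=\psi-Z_r$. By Eq. (3), $M\asymp\theta e^{2Dt}/(1+t)$. Thus $M\le Ce^{-D(t_b-t)}$ before $t_b$, and $M\ge ce^{D(t-t_b)}$ afterwards.

Monotonicity gives $\langle w\,n(\psi)\rangle\ge\langle w\,n(Z_r)\rangle$. While $\|w\|^2\le M\le1$, it follows that

$$
\frac d{dt}\|w\|\le D\|w\|+um^{3/2}+\|n(Z_r)\|\le D\|w\|+CM^{3/2}.
$$

Integration gives $\|w\|\le CM^{3/2}$, so the assumption persists up to $t_b-C$. At later times Eq. (6) follows from the boundedness of $m$. ∎

The linear theory therefore holds until $t_b+O(1)$ and fails afterwards. The infinite-range interaction changes this time by at most a bounded amount.

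For shallower quenches, a shift of temperature makes Eq. (5) accurate forever.

**Result 2.** *There is a constant $C_0$ with the following property. If $\theta$ is small and $r=R_U(\rho)$ with $C_0\theta\le\rho\le\rho_0$, then*

$$
\sup_{t\ge0}\|\psi(t)-Z_\rho(t)\|^2\le C\theta^2/\rho . \tag{7}
$$

*The coupling $U$ may have either sign. For $U>0$, such a $\rho$ exists whenever $r_c+C\theta\le r\le\rho_0$.*

The last statement follows from $R_U(C_0\theta)\le r_c+C\theta$ and $R_U(\rho_0)\ge\rho_0$. The difficulty in Eq. (7) is that $\beta$ can be negative, so the energy need not be convex even at fixed strain. We use the decomposition and energy method developed for two-dimensional $\phi^4$ dynamics [11]. The method applies because $Z_\rho$ is only logarithmically correlated along the ordering axis, so averaging along that one axis suffices.

Write $Z=Z_\rho$, $w=\psi-Z$ and $M=\langle Z^2\rangle$, and set

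$$
\Delta=\langle w^2\rangle,\qquad \mathcal E=\langle w(A+\rho)w\rangle\ge\rho\Delta,\qquad \epsilon=\theta G(\rho)-M .
$$

In terms of the Wick powers ${:}Z^2{:}=Z^2-M$ and ${:}Z^3{:}=Z^3-3MZ$, Eq. (1) gives

$$
\begin{aligned}
\tfrac12\dot\Delta={}&-\mathcal E-u'\langle w^4\rangle
-u'\big\langle w\,{:}Z^3{:}+3w^2{:}Z^2{:}+3w^3Z\big\rangle\\
&+\big[u(m-M)-U\epsilon\big]\langle w\psi\rangle-v\langle w\psi^5\rangle .
\end{aligned} \tag{8}
$$

The main estimate is

$$
\big|\langle w^j\,{:}Z^{4-j}{:}\rangle\big|\le C(\theta/\rho)^{1/4}\big(\mathcal E+\langle w^4\rangle+\theta^2\big),\qquad j=1,2,3. \tag{9}
$$

To prove it, integrate $S_\rho\le\theta/(\lambda+\rho)$ over $q_\perp$. The spectral density of $Z$ along a line in the $z$ direction is then at most $\theta/(4\sqrt{\rho+\gamma q_z^2})$. Let $\bar c(z)$ be the covariance with this larger density, and let $L$ be the least power of two with $L\ge\sqrt{\rho_0/\rho}$. Split the Fourier integral at $|q_z|=1/(1+|z|)$. The outer part is $O(\theta)$ by the second mean value theorem, so

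$$
|\bar c(z)|\le C\theta\Big(1+\ln\frac L{1+|z|}\Big),\qquad |z|<L .
$$

Let $\tau_h$ translate by $h$ sites along $z$, and let $B_h=h^{-1}\sum_{i=0}^{h-1}\tau_i$. Wick's theorem applies to $B_h{:}Z^k{:}$, and products of positive definite functions are positive definite. Therefore

$$
\|B_h{:}Z^k{:}\|^2\le k!\,h^{-2}\sum_{0\le z,z'<h}\bar c(z-z')^k .
$$

Gaussian polynomials of degree $k$ satisfy $\|\cdot\|_8\le7^{k/2}\|\cdot\|_2$. Hence

$$
\|B_h{:}Z^k{:}\|_8\le C\theta^{k/2}\big[1+\ln(L/h)\big]^{k/2},\qquad h\le L,\quad k\le3. \tag{10}
$$

Put $Y={:}Z^{4-j}{:}$. Since $B_{2h}=\frac12(1+\tau_h)B_h$, translation invariance gives

$$
\langle w^jY\rangle=\langle w^jB_LY\rangle+\tfrac12\sum_{h=1,2,4,\dots,L/2}\big\langle(w^j-\tau_{-h}w^j)B_hY\big\rangle .
$$

We have $\|w\|\le CL\sqrt{\mathcal E}$. Because $\lambda\ge\gamma q_z^2$, we also have $\|w-\tau_{-h}w\|\le Ch\sqrt{\mathcal E}$. Now use $|x^j-y^j|\le C|x-y|^{1/2}(|x|+|y|)^{j-1/2}$, Hölder's inequality and Eq. (10). The term at scale $h$, including $h=L$, is at most

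$$
Ch^{1/2}\big[1+\ln(L/h)\big]^{3/2}\,\mathcal E^{1/4}\,\|w\|_4^{j-1/2}\,\theta^{(4-j)/2}.
$$

The sum over scales is therefore at most

$$
C(\theta/\rho)^{1/4}\,\mathcal E^{1/4}\,\langle w^4\rangle^{(2j-1)/8}\,(\theta^2)^{(7-2j)/8}.
$$

The last three exponents add up to one, which proves Eq. (9).

The strain term in Eq. (8) is at most $C(\langle Zw\rangle^2+\Delta^2+\epsilon^2)$, since $m-M=2\langle Zw\rangle+\Delta$. The Cauchy–Schwarz inequality in momentum space gives

$$
\langle Zw\rangle^2\le\mathcal E\int_q\frac\theta{(\lambda+\rho)^2}\le C\frac\theta\rho\,\mathcal E .
$$

By monotonicity, the last term of Eq. (8) is at most

$$
-v\langle wZ^5\rangle\le\tfrac18\rho\Delta+CM^5/\rho\le\tfrac18\mathcal E+C\theta^2,
$$

where we used $M\le C\theta\ell$. For large $C_0$ these estimates combine to give

$$
\dot\Delta\le-\rho\Delta+C(\theta^2+\Delta^2+\epsilon^2).
$$

Finally, $0\le\epsilon\le\theta\int_qe^{-2(\lambda+\rho)t}/(\lambda+\rho)$. Minkowski's inequality then gives

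$$
\int_0^\infty\epsilon^2dt\le\frac{\theta^2}4\Big(\int_q(\lambda+\rho)^{-3/2}\Big)^2\le C\theta^2/\rho .
$$

Since $\Delta(0)=0$, we obtain $\Delta\le C'\theta^2/\rho$ for as long as $C\Delta\le\rho/2$. For large $C_0$ this condition never fails. ∎

For $t\ge1/\rho$, the peak $\lambda\le\rho$ carries an intensity of order $\theta$. Equation (7) thus resolves the peak itself, with relative error $O(\sqrt{\theta/\rho})$. It also shows that $m=O(\theta\ell)$ forever.

This disordered state need not be the equilibrium one. Averaged over its phase, the wave $\sqrt{2m}\cos(q_0x+\varphi)$ has energy density

$$
\tfrac12rm-\tfrac14\big(u-\tfrac32u'\big)m^2+\tfrac5{12}vm^3 .
$$

For $U>0$ this is negative for some $m$ whenever $r<3(u-\frac32u')^2/40v$, a range independent of $\theta$. Where Result 2 applies within this range, the disordered state is metastable and has an infinite lifetime.

## IV. Evolution of the Lattice Distortion

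We next allow any noise strength. If $n$ is dropped, Eq. (1) can be linearized by the substitution familiar from large-$N$ models [12]. The function $g=\exp(2\int_0^t\beta)$ obeys

$$
\dot g=2rg-4u\theta\int_{-\infty}^tK(t-s)g(s)\,ds\quad(t>0),\qquad g=e^{2\rho_0t}\quad(t\le0). \tag{11}
$$

Let $t_*\le\infty$ be the first zero of $g$. Until then the field is Gaussian, with

$$
S_g(q,t)=\frac{2\theta}{g(t)}\int_{-\infty}^te^{-2\lambda(t-s)}g(s)\,ds,\qquad M_g=\int_qS_g . \tag{12}
$$

If $t_*$ is finite, then $\dot g(t_*)<0$, and $M_g$ diverges as $1/[2u(t_*-t)]$.

Let $r_s=R_u(p_s)$ be the minimum of the convex function $R_u$.

**Result 3.** *For all $\theta,u',v$, the solution of Eq. (1) satisfies $m(t)\le M_g(t)$ for $t<t_*$. If $r\ge r_s$ and $\rho_0\ge p_s$, then $t_*=\infty$, and at all times*

$$
m(t)\le\theta G(p_s),\qquad S(q,t)\le\theta/p_s . \tag{13}
$$

*If $r<r_s$, then $t_*<\infty$. For $\rho_0>p_s$, as $r\uparrow r_s$ at fixed $\theta$,*

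$$
t_*=\pi\left[\frac{R_u''(p_s)}{8(r_s-r)}\right]^{1/2}+O(1). \tag{14}
$$

The comparison is a dynamical analogue of the Brascamp–Lieb inequality [13]. In the box system, let $J(t,s)$ be the propagator of the linearized equation, $\partial_tJ=-[A+\beta+n'(\psi)]J$. The Gaussian Poincaré inequality bounds a variance by the mean square derivative with respect to the noise. Since $\langle\psi\rangle=0$ by symmetry, any vector $\phi$ satisfies

$$
\langle(\phi\cdot\psi(t))^2\rangle\le2\theta\int_{-\infty}^t\big\langle|J(t,s)^T\phi|^2\big\rangle\,ds . \tag{15}
$$

By the Trotter formula, $J\exp(\int_s^t\beta)$ is a limit of products of $k$ factors $e^{-(t-s)A/k}$, alternating with diagonal matrices. These matrices are contractions because $n'\ge0$. Apply Hölder's inequality for Schatten norms, with exponent $2k$ on each of the $k$ factors. The result is

$$
\operatorname{tr}JJ^T\le e^{-2\int_s^t\beta}\operatorname{tr}e^{-2(t-s)A}.
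$$

Summing Eq. (15) over an orthonormal basis and letting the box grow gives

$$
m(t)\le\mathcal T[m](t)\equiv2\theta\int_{-\infty}^tK(t-s)\,e^{-2\int_s^t\beta}\,ds . \tag{16}
$$

For bounded functions and times, $\mathcal T[f_1]-\mathcal T[f_2]\le C\int_0^t(f_1-f_2)_+$. By Gronwall's inequality, $f_1\le\mathcal T[f_1]$ and $f_2\ge\mathcal T[f_2]$ then imply $f_1\le f_2$. Since $M_g=\mathcal T[M_g]$, we obtain $m\le M_g$.

For $r\ge r_s$ and $\rho_0\ge p_s$, the constant $f_2=\theta G(p_s)$ corresponds to $\beta\ge p_s$, and so $\mathcal T[f_2]\le f_2$. It therefore bounds both $M_g$ and $m$. The bound on $S$ follows from Eq. (15), because the operator norm of $J$ is at most $e^{-\int_s^t\beta}$.

For $r<r_s$ we take the Laplace transform of Eq. (11):

$$
\hat g(p)\equiv2\int_0^\infty e^{-2pt}g\,dt=\frac{\Gamma(p)}{R_u(p)-r},\qquad
\Gamma(p)=1-\int_q\frac{u\theta}{(\lambda+\rho_0)(\lambda+p)} .
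$$

The right side is analytic along the positive real axis. By Landau's theorem, the transform of a nonnegative function is singular at its abscissa of convergence. If $g$ stayed positive, the formula would thus hold for all $p>0$. But $\Gamma(p)<0$ for small $p$, a contradiction. Hence $t_*<\infty$.

To obtain Eq. (14), use $R_u'(p_s)=0$ to write

$$
R_u(p)-r_s=(p-p_s)^2\int_q\frac{u\theta}{(\lambda+p_s)^2(\lambda+p)} .
$$

The integral has positive real part for $\operatorname{Re}p>0$, and $R_u\sim p$ at infinity. Put $\nu^2=2(r_s-r)/R_u''(p_s)$. For small $\nu$, Rouché's theorem shows that $R_u-r$ has exactly two zeros in $\operatorname{Re}p\ge p_s/2$, located at $p_s\pm i\nu+O(\nu^2)$.

Move the inversion contour to $\operatorname{Re}p=p_s/2$, where $\hat g=1/p+O(|p|^{-2})$ uniformly. The two residues give

$$
e^{-2p_st}g(t)=\frac{2\Gamma(p_s)}{\nu R_u''(p_s)}\big[\sin2\nu t+O(\nu)\big],\qquad0\le t\le\pi/\nu .
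$$

Here $\Gamma(p_s)>0$ because $\rho_0>p_s$. The first zero is therefore within $O(1)$ of either $0$ or $\pi/2\nu$. The first possibility is excluded, since $g$ depends continuously on $r$ and has no zero at $r=r_s$. ∎

## V. Ordering below the Spinodal

Result 2 shows that the disordered state survives for $r\ge r_c+C\theta$. We now show that it is lost, without activation, for $r\le r_c-C\theta$.

**Result 4.** *Let $U>0$ and $m_*=U/60v$. There is a constant $C_1$ such that, for small $\theta$ and $-1\le r\le r_c-C_1\theta$,*

$$
\big|\{t\ge0:\ m(t)<m_*\}\big|\le C\ell^3/\theta . \tag{17}
$$

*If also $r\ge0$, then $m(t)\le C\theta\ell$ for $t\le c/(\theta\ell)$.*

The second statement follows from Eq. (16), which for $r\ge0$ gives $m(t)\le C\theta\ln(2+t)\exp(2u\int_0^tm)$.

For the first, we show that every weakly distorted state dissipates free energy at a definite rate. We work in the box system, so $\int_q$ denotes a normalized sum. At fixed $\theta$, all shifts of $\lambda$ used with Eq. (3) lie in a compact subset of $(0,\infty)$. The sums therefore approach the integrals uniformly, and we take the box large enough for the estimates to apply.

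Let $P$ be the probability density of $\psi$, and define

$$
f=(A+\beta)\psi+n(\psi),\qquad Y=-\theta\nabla\ln P,\qquad X=f-Y,\qquad I=\|X\|^2 .
$$

The free energy per site is $F=F_r-\frac u4m^2$, where

$$
F_p=\tfrac12\langle\psi(A+p)\psi\rangle+\tfrac{u'}4m_4+\tfrac v6m_6+\tfrac\theta N\langle\ln P\rangle .
$$

The Fokker–Planck equation $\partial_tP=\nabla\cdot(PX)$ gives the $H$-theorem, $\dot F=-I$. With $\bar m=m+|r|+\theta\ell$, we claim that

$$
I>\kappa\theta\bar m^2/\ell^2\qquad\text{whenever }m\le m_* . \tag{18}
$$

The tool is the Cramér–Rao argument, applied to each mode. Let

$$
\bar\rho=\beta+\langle n'(\psi)\rangle=r-Um+5vm_4,\qquad y(q)=\langle|Y_q|^2\rangle,\qquad \iota(q)=\langle|X_q|^2\rangle ,
$$

so that $\int_q\iota=I$. Integration by parts gives $\langle\psi_q^*Y_q\rangle=\theta$ and $\langle f_q^*Y_q\rangle=\theta(\lambda+\bar\rho)$. By the Cauchy–Schwarz inequality,

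$$
y\ge\theta^2/S,\qquad\sqrt\iota\ge\sqrt y-\theta(\lambda+\bar\rho)/\sqrt y .
$$

Where $\lambda+\bar\rho<0$, minimize the last expression over $y$. Alternatively, replace $\bar\rho$ by any $p\ge\bar\rho_+$, which makes the expression increasing in $y$. These two steps give

$$
\iota\ge4\theta(\lambda+\bar\rho)_-,\qquad(\lambda+p)S\ge\theta-\sqrt{\iota S}\quad(p\ge\bar\rho_+). \tag{19}
$$

Suppose now that $m\le m_*$ and Eq. (18) fails. We reach a contradiction in four steps.

First, $\bar\rho\ge-\bar m/\ell$. Otherwise Eq. (19) would give $I\ge4\theta\int_q(\bar m/\ell-\lambda)_+$, and the right side tends to $2\kappa\theta\bar m^2/\ell^2$ as the box grows.

Second, the fourth moment is controlled. We have $\langle\psi f\rangle\le\theta+\sqrt{Im}$, while Eq. (19) gives $\int_q(\lambda+\bar\rho_+)S\ge\theta-\sqrt{Im}$. Subtracting,

$$
u'm_4+vm_6\le3u'm^2+5vm\,m_4+\bar\rho_-m+2\sqrt{Im}.
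$$

The last two terms are at most $C\bar m^2/\ell$. If $m_4\ge6m^2$, then $m_6\ge m_4^2/m\ge6m\,m_4$, and the inequality forces $m_6\le C\bar m^2/\ell$. Since $m_4^2\le m\,m_6$, in every case

$$
m_4\le6m^2+C\bar m^{3/2}\ell^{-1/2}. \tag{20}
$$

Third, Eq. (20) and $30vm\le U/2$ give

$$
-\bar m/\ell\le\bar\rho\le r-Um/2+C\bar m\,\ell^{-1/2}.
$$

Since $r\le\kappa U\theta\ell$, this implies $Um/2+|r|\le C\theta\ell+C\bar m\,\ell^{-1/2}$. For small $\theta$ it follows that $\bar m\le C\theta\ell$. Consequently $I\le C\theta^3$, $\bar\rho\ge-C\theta$ and $m_4\le C\theta$.

Fourth, take $p=\max(\bar\rho,\theta)$. Where $S\le\theta/(\lambda+p)$, Eq. (19) gives

$$
S\ge\frac\theta{\lambda+p}-\frac{\sqrt{\theta\iota}}{(\lambda+p)^{3/2}},
$$

and elsewhere this bound is trivial. Integrating it and using Eq. (3),

$$
m\ge\theta G(p)-C\sqrt{\theta I}/p\ge\theta G(p)-C\theta .
$$

Therefore

$$
r=\bar\rho+Um-5vm_4\ge R_U(p)-C\theta\ge r_c-C\theta .
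$$

None of these constants depends on $C_1$. A large $C_1$ gives the contradiction, and Eq. (18) follows.

It remains to bound the free energy available for dissipation. Let $F_p^0$ be the minimum of $F_p$ over all densities. For $p>0$, the Hessian of the energy in $F_p$ is at least $A+p$, and two standard inequalities apply. By the Brascamp–Lieb inequality [13], the minimizer has $m\le\theta G(p)$. By the Bakry–Émery inequality [14],

$$
F_p-F_p^0\le\frac1{2p}\big\|(A+p)\psi+n(\psi)-Y\big\|^2=\frac1{2p}\big\|X+(p-\beta)\psi\big\|^2 .
$$

Choose $p=\bar m$. Using the minimizer of $F_\theta$ as a trial state gives $0\le F_p^0-F_\theta^0\le\frac12p\,\theta G(\theta)\le C\bar m^2$. Also $|F-F_p|\le C\bar m^2$ and $|p-\beta|\le C\bar m$. Together these give

$$
-C\bar m^2\le F-F_\theta^0\le C\bar m^2+I/\bar m . \tag{21}
$$

Initially $X=(\beta-\rho_0)\psi+n(\psi)$, so $I(0)\le C\theta$. Since $F$ decreases and $m$ is bounded, Eq. (21) shows that $|F-F_\theta^0|\le C$ at all times.

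Whenever $m\le m_*$, Eqs. (18) and (21) give

$$
-\dot F=I\ge c\,\frac\theta{\ell^2}\big(|F-F_\theta^0|+\theta^2\big).
$$

The total time spent with $m\le m_*$ is thus at most

$$
\frac{C\ell^2}\theta\int_{-C}^C\frac{dx}{|x|+\theta^2}\le\frac{C\ell^3}\theta .
$$

This bound is uniform over large boxes, and Fatou's lemma carries it to the infinite system. ∎

For $0\le r\le r_c-C_1\theta$ the linear theory has no growing mode. Nevertheless the distortion reaches a value independent of $\theta$, in a time between $c/(\theta\ell)$ and $C\ell^3/\theta$. The cause is a feedback: fluctuations on the ring distort the lattice, and the distortion softens the ring further.

## VI. Saturation of the Order Parameter

When the strain coupling dominates the local nonlinearities, the ordering event can be followed to its end. Let $\xi$ be the Gaussian field of unit variance proportional to

$$
\int_{-\infty}^{t_*}e^{-A(t_*-s)}\sqrt{g(s)}\,dW(s).
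$$

Its spectrum is the limit of $S_g/M_g$ at $t_*$, and is peaked on the ring. For a random variable $\eta$ define

$$
\Phi_\eta(b)=\left\langle\frac{\sqrt{1+b\eta^4}-1}{\eta^2}\right\rangle .
$$

**Result 5.** *Fix $u,\theta,\rho_0$ and $r<r_s$. Let $v\to0$ with $u'\ln(1/v)\to0$. The following limits hold in mean square.*

*(a) For $t<t_*$, $\psi(t)$ tends to the Gaussian field of Eq. (12).*

*(b) There are times $t_v\to t_*$ such that, for every real $s$,*

$$
\sqrt{\frac vu}\;\psi\Big(t_v+\frac{vs}{u^2}\Big)\to\frac{\sqrt{\Phi_\xi(b)}\;\xi}{(1+b\xi^4)^{1/4}},\qquad\text{where}\quad s=\int_1^b\frac{db'}{4\Phi_\xi(b')^2}. \tag{22}
$$

*(c) For each fixed $t>t_*$, $\sqrt{v/u}\,\psi(t)\to\operatorname{sgn}\xi$. In particular,*

$$
\frac vu\langle\psi_0(t)\psi_x(t)\rangle\to\frac2\pi\arcsin\langle\xi_0\xi_x\rangle . \tag{23}
$$

A clipped Gaussian field is Cahn's classical picture of a quenched microstructure [15]. Local nonlinear maps of Gaussian fields also underlie the approximations of Refs. [16]. Here the picture is asymptotically exact, and both the spectrum and the map are determined. In the derivation, constants may depend on the fixed parameters but not on $u'$ or $v$.

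Consider first the incubation period. Put $h=\exp(-2u\int_0^tm)$ and

$$
\zeta=e^{-(A+r)t}\psi(0)+\sqrt{2\theta}\int_0^te^{-(A+r)(t-s)}\sqrt{h(s)}\,dW(s).
$$

Then $\zeta/\sqrt h$ solves Eq. (1) with the true $m(t)$ but with $n$ omitted. The variance of $\zeta$ is

$$
\sigma^2=\int_qS_0e^{-2(\lambda+r)t}+2\theta\int_0^tK(t-s)e^{-2r(t-s)}h(s)\,ds ,
$$

and it lies between $c$ and $C$ for $t\le t_*+1$. As in Result 1, monotonicity of $n$ shows that $\delta=\|\sqrt h\,\psi-\zeta\|$ obeys

$$
\dot\delta\le|r|\delta+C(u'/h+v/h^2).
$$

While $\delta\le\sigma/2$, we have $-\dot h=2u\|\sqrt h\,\psi\|^2\ge c$. Changing the integration variable from $t$ to $h$ gives

$$
\delta\le C\big[u'\ln(1/h)+v/h\big].
$$

Fix a small $\varepsilon>0$. Let $t_\varepsilon$ be the time at which $h=v/\varepsilon$, or $t_*+1$ if that comes first. Up to $t_\varepsilon$ we have $\delta\le C\varepsilon+o(1)$, so the assumption on $\delta$ persists. The same change of variable gives $\int_0^{t_\varepsilon}\delta\,dt\to0$.

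Now $\dot h=-2u\sigma^2+O(\delta)$. Without the error term, this is the linear equation satisfied by $e^{-2rt}g$. Hence $h-e^{-2rt}g\to0$ uniformly on $[0,t_\varepsilon]$. Since $h>0$ and $g$ first vanishes and changes sign at $t_*$, it follows that $t_\varepsilon\to t_*$. This proves (a). Writing $\sigma_*$ for the limit of $\sigma(t_\varepsilon)$, it also gives

$$
\sqrt{v/u}\,\psi(t_\varepsilon)=\alpha_0\eta,\qquad\alpha_0^2=\varepsilon\sigma_*^2/u,\qquad\|\eta-\xi\|\le C\varepsilon+o(1).
$$

Next consider the period of rapid growth. Put $\Lambda=u^2/v$, $s=\Lambda(t-t_\varepsilon)$, $\chi=\sqrt{v/u}\,\psi$ and $\mu=\langle\chi^2\rangle$. Equation (1) becomes

$$
d\chi=\Big[\mu\chi-\chi^5-\frac{u'}u\chi^3-\Lambda^{-1}(A+r)\chi\Big]ds+\frac{\sqrt{2u\theta}}\Lambda\,dW_s , \tag{24}
$$

and $\mu$ is bounded by Eq. (2). If only the first two terms are kept, differentiation verifies the solution

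$$
\tilde\chi=\frac{\alpha\eta}{(1+b\eta^4)^{1/4}},\qquad\alpha^2=\alpha_0^2+\Phi_\eta(b),\qquad\frac{db}{ds}=4\alpha^4,\qquad b(0)=0 .
$$

For fixed $\varepsilon$ and bounded $s$, we have $|\tilde\chi|\le\alpha b^{-1/4}\le C_\varepsilon s^{-1/4}$. Itô's formula and monotonicity of the odd powers then give

$$
\frac d{ds}\|\chi-\tilde\chi\|^2\le C\|\chi-\tilde\chi\|^2+o(1)\,(1+s^{-3/4}).
$$

Thus $\chi-\tilde\chi\to0$ on bounded intervals of $s$.

The function $b$ reaches 1 at some $s\le1/(4\alpha_0^4)$. Call the corresponding time $t_v$, and measure $s$ from there. The integrand of $\Phi_\eta$ is Lipschitz in $\eta$, uniformly for bounded $b$. If $\varepsilon\to0$ slowly enough with $v$, then $b$ converges locally uniformly to the solution of $db/ds=4\Phi_\xi(b)^2$ with $b(0)=1$. That solution is positive and finite for all real $s$, because $\Phi_\xi(b)\le\min(b/2,\sqrt b)$. This proves (b).

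Finally consider the saturated state. Since $\Phi_\xi(b)/\sqrt b\to1$ as $b\to\infty$, the right side of Eq. (22) tends to $\operatorname{sgn}\xi$. We must show that this pattern persists for $s$ of order $\Lambda$.

Choose a large $s_1$, and put $\phi=\chi\operatorname{sgn}\chi(s_1)$ and $\Delta=\langle(\phi-1)^2\rangle$. By (b), both $\Delta(s_1)$ and the probability that $\operatorname{sgn}\chi(s_1)\ne\operatorname{sgn}\xi$ can be made as small as we wish. We work while $\Delta\le10^{-3}$, so that $\mu\ge0.93$.

Let $V(\phi)$ be smooth and nonincreasing, equal to 1 for $\phi\le0.9$ and to 0 for $\phi\ge0.95$. Where $V'\ne0$, the local drift $\phi(\mu-\phi^4-u'\phi^2/u)$ exceeds $1/20$. Itô's formula and the inequality $y-1/20\le5y^2$ give

$$
\frac{d\langle V\rangle}{ds}\le\Big\langle|V'|\Big(\Lambda^{-1}|(A+r)\chi|-\tfrac1{20}\Big)\Big\rangle+C\Lambda^{-2}\le C\Lambda^{-2}.
$$

Hence $\langle V\rangle\le400\Delta(s_1)+o(1)$ for $s-s_1=O(\Lambda)$.

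For $\phi\ge0.9$ we have $\phi(\phi-1)(\phi^4-1)\ge3(\phi-1)^2$. For other $\phi$ this inequality fails by at most a constant. Moreover,

$$
(\mu-1)\langle\phi(\phi-1)\rangle\le(2\sqrt\Delta+\Delta)(\sqrt\Delta+\Delta)\le\tfrac52\Delta .
$$

The remaining terms of Eq. (24) contribute at most $o(1)$, so

$$
\tfrac12\frac{d\Delta}{ds}\le-\tfrac12\Delta+C\langle V\rangle+o(1).
$$

Therefore $\Delta\le C\Delta(s_1)+o(1)$ throughout, and the condition $\Delta\le10^{-3}$ never fails. Letting $s_1\to\infty$ proves (c). Equation (23) is the standard formula for the signs of two Gaussian variables. ∎

## VII. Conclusion

For $u>3u'$ and weak noise, the disordered state of Chakraborty's model loses its stability at

$$
a(T-T_1)=\frac{u-3u'}{8\pi\sqrt\gamma}\,\theta\ln\frac1\theta+O(\theta).
$$

Above this temperature the shifted formula (5) holds for all time, and there is no nucleation. Between it and $T_1$ the alloy orders in a time $\theta^{-1+o(1)}$, a regime absent from the linear theory. Below $T_1$ the linear theory lasts for a time $(\ell+\ln\ell)/2D+O(1)$, whatever the strain coupling.

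In the strain-dominated limit the kinetics is explicit at any noise strength. The incubation time is the first zero of the solution of a linear equation, and the saturated structure factor is the Fourier transform of Eq. (23).

Some questions remain. At general couplings we have not resolved the window of width $O(\theta)$ around the spinodal, nor identified the pattern that forms below it. Late-stage growth laws are not obtained, since in the limit of Section VI the lattice pins the domain walls. The absence of nucleation is a property of a model with only uniform distortions, and nonuniform strains would have to be included to describe nucleation in the real alloy.
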